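\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.8in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{\bf Chain and Path Lengths in a Single Causal Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the large-$N$ distributions of chain and path (maximal chain) lengths for $N$ points sprinkled in an Alexandrov set of $d$-dimensional Minkowski space. We first prove that the mean distributions become Gaussian, with explicit height, center and width, for every $d\ge2$. Our main result concerns individual causal sets. For $d\ge4$, the distribution in a single sprinkling is asymptotically the mean one multiplied by a positive random factor that does not depend on the length. The condition on $d$ is sharp: for $d=2$ and $3$, a typical sprinkling contains a vanishing fraction of the mean number of chains and of paths. As applications, we justify a proposed criterion of manifoldlikeness for $d\ge4$, and find the exact limit of the average path length divided by $N^{1/d}$. Simulations had suggested the value $1.15$ in all dimensions; the limit is about $1.03$ for $d=4$ and tends to $2/\ee$ as $d\to\infty$.
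\end{abstract}

\section{Introduction}

In causal set theory, spacetime is modeled by a locally finite partial order $(\mathcal C,\prec)$, and geometry has to be recovered by counting \cite{BLMS}. Two of the simplest objects to count are the following. A $k$-\emph{chain} from $p$ to $q$ is a sequence $p=p_0\prec p_1\prec\dots\prec p_k=q$. It is a $k$-\emph{path} if no element of $\mathcal C$ lies between two consecutive members.

The causal sets that approximate flat spacetime are obtained by sprinkling. We place $N$ independent uniform points in an Alexandrov set $A(x,y)=I^+(x)\cap I^-(y)$ of $d$-dimensional Minkowski space and order them chronologically. We denote by $c_k$ and $n_k$ the numbers of $k$-chains and $k$-paths from $x$ to $y$.

Aghili, Bombelli and Pilgrim \cite{ABP}, extending Refs.\ \cite{Meyer,paths}, calculated the means $\langle c_k\rangle$ and $\langle n_k\rangle$. Their expression for $\langle n_k\rangle$ is an alternating sum with recursively defined coefficients, which they could evaluate only for small $N$. In simulations they observed that the distributions look Gaussian, that the height fluctuates much more than the position and width, and that the average path length is close to $1.15\,N^{1/d}$ for $2\le d\le5$. They proposed to test a causal set for manifoldlikeness by comparing its distributions with the mean ones. This presupposes that a typical sprinkling resembles the mean, which is not clear for quantities that are exponentially large in $N^{1/d}$.

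To our knowledge, other work has not settled this point. Mean counts are treated as convolutions in the study of propagators \cite{Johnston,Shuman}, and Hinrichsen and Kastrati \cite{HK} have analyzed the mean path counts for $d=2$, at fixed $k$ and in sums weighted by $1/k!$. Fluctuations of interval counts are calculated in Ref.\ \cite{MYZ}. For $d=2$, chains are increasing subsequences of a random permutation. Their first two moments have been studied in detail \cite{LP,Pinsky1,HS}, and Pinsky \cite{Pinsky2} showed that the number of long ones does not obey a law of large numbers.

Our approach comes from the theory of directed polymers, whose relevance to longest chains is noted in Ref.\ \cite{IB}. With three or more transverse dimensions and sufficiently weak disorder, a polymer partition function is comparable to its mean \cite{IS,Bolthausen,IV} and factorizes into contributions from its two ends \cite{Sinai}. With fewer transverse dimensions it is much smaller than its mean \cite{CH,CSY,Lacoin}. Those theorems do not cover our problem, for two reasons. A causal set has no disorder strength that can be taken small, and two paths are correlated even when they share no element, because their empty intervals can overlap. We deal with the first difficulty using Lorentz invariance, and with the second using a monotonicity property of maximal chains.

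In Section 2 we find the asymptotic mean distributions. In Section 3 we prove the main result, that up to a positive random factor they describe a single causal set if and only if $d\ge4$. Sections 4 and 5 apply this to manifoldlikeness and to dimension estimation.

\section{Mean Length Distributions in Minkowski Space}

In this section we express the mean distributions in terms of a random walk and obtain their large-$N$ form. To treat both cases at once we set $\epsilon=0$ for chains and $\epsilon=1$ for paths, write $z_k$ for $c_k$ or $n_k$ accordingly, and put $Z=\sum_kz_k$.

Let $x=(t,\mathbf x)$, $\hat t=(1,\mathbf 0)$, $\K=I^+(0)$ and $\nu=(d-1)/2$, and let $\Omega$ be the volume of the unit ball in $\mathbb R^{d-1}$. If $x\in\K$ has proper time $\tau(x)$, the volume of $A(0,x)$ is $V(x)=2^{1-d}\Omega\,\tau^d/d$. We sprinkle in $A_0=A(0,T\hat t)$, with $T$ fixed by $V(T\hat t)=N$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line.

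Angle brackets denote means with exactly $N$ points. We also use a Poisson process $\omega$ of unit density, with expectation $\E$, and write $z_k(x,y)$ and $Z(x,y)$ for the counts between any two points. Let $w=\ee^{-\epsilon V}$ on $\K$ and $w=0$ elsewhere. The multivariate Mecke formula \cite[Thm.\ 4.4]{LastPenrose} gives, for any $F\ge0$,
\beq
\E[z_k(0,x)F(\omega)]=\int\prod_{i=1}^kw(x_i-x_{i-1})\;\E F\big((\omega\setminus B_\gamma)\cup\gamma\big)\,\dd\gamma\;. \label{mecke}
\eeq
Here $\gamma=\{x_1,\dots,x_{k-1}\}$, $x_0=0$ and $x_k=x$. The set $B_\gamma$ is empty for chains, and is the disjoint union of the $A(x_{i-1},x_i)$ for paths. In particular $\E z_k(0,x)$ is the convolution power $w^{*k}(x)$, as in Ref.\ \cite{Johnston}. We write $G(x)=\E Z(0,x)$.

We need the Laplace transform of $w$. The measure $\ee^{-mt}\dd x$ on $\K$ has mass $a=\Omega\,\Gamma(d)/m^d$. Once it is normalized, $mt$ has the gamma law of shape $d$, and $\tau^2/t^2$ is an independent beta$(1,\nu)$ variable. By the duplication formula, the mean of $(m\tau/2)^{2r}$ is then $\Gamma(1+r)\Gamma(d/2+r)/\Gamma(d/2)$ for all real $r\ge0$. Hence $V$ has the law of $aY$, where
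\beq
Y=\frac2{d!}\,(\xi_1\,\xi_{d/2})^{d/2}
\eeq
and $\xi_1,\xi_{d/2}$ are independent gamma variables of the indicated shapes. With $L(a)=\E\,\ee^{-aY}$ we obtain
\beq
\hat w(m):=\int w(x)\,\ee^{-mt}\,\dd x=a\,L(\epsilon a)\;. \label{laplace}
\eeq
This function decreases continuously from $\int w$, which is infinite by boost invariance, to $0$. From now on $m$ and $a$ are fixed by
\beq
a\,L(\epsilon a)=1\;, \label{adef}
\eeq
so that $a\ge1$. Then $q=w\,\ee^{-mt}$ is a probability density. Let $S_k$ be the random walk with steps of density $q$. We have
\beq
\E z_k(0,x)=\ee^{mt}q^{*k}(x)\;,\qquad G(x)=\ee^{mt}u(x)\;,\qquad u:=\sum_{k\ge1}q^{*k}\;.
\eeq

The mean and variance of $\epsilon V$ under $q$ are $v=-\epsilon a^2L'(a)$ and $v_2=\epsilon a^3L''(a)-v^2$. Differentiating $\ln\hat w$ shows that the time component of a step has mean $\mu$ and variance $\theta\mu^2$, where
\beq
\mu=\frac{d(1-v)}m\;,\qquad \theta=\frac{1-v-d(v-v_2)}{d(1-v)^2}\;. \label{mutheta}
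\eeq
In particular $v<1$ and $\theta>0$. By Lorentz invariance $\int q\,\ee^{\mathbf p\cdot\mathbf x}\dd x=\hat w(\sqrt{m^2-\mathbf p^2})$, so each spatial component has variance $\mu/m$. By rotation invariance all components are uncorrelated. Finally we define
\beq
\lambda=2\Big(\frac{d!}{2a}\Big)^{1/d},\qquad \alpha_d=\frac{\lambda}{d(1-v)}\;,\qquad k_0=\alpha_dN^{1/d}\;, \label{alpha}
\eeq
so that $mT=\lambda N^{1/d}$ and $k_0=T/\mu$, together with the Gaussian profile
\beq
y_k=\frac{k-k_0}{\sqrt{\theta k_0}}\;,\qquad g_k=\frac{\ee^{-y_k^2/2}}{\sqrt{2\pi\theta k_0}}\;.
\eeq
For chains these constants reduce to $a=1$, $v=0$ and $\theta=1/d$.

\begin{theorem}\label{mean}
Let $d\ge2$, and put $\kappa=\ee^{-1/(2a)}$ if $d=2$ and $\kappa=1$ otherwise. For both chains and paths, as $N\to\infty$,
\beq
\langle Z\rangle\sim\kappa\,G(T\hat t)\sim\frac{\kappa\,\Omega\,\Gamma(d)}{a\,d\,(1-v)}\;\frac{\exp(\lambda N^{1/d})}{(2\pi\lambda N^{1/d})^{\nu}}\;, \label{total}
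\eeq
and, for every fixed $r\ge0$,
\beq
\sup_k\sqrt{k_0}\,\Big|\frac{\langle z_k\rangle}{\langle Z\rangle}-g_k\Big|\to0\;,\qquad
\sum_k(1+|y_k|^r)\,\Big|\frac{\langle z_k\rangle}{\langle Z\rangle}-g_k\Big|\to0\;. \label{meanshape}
\eeq
\end{theorem}

We prove this first for the Poisson process. For $|h|\le m/2$, the densities $q_h=q\,\ee^{-ht}/\hat w(m+h)$ are uniformly bounded above, and uniformly bounded below on a fixed ball. Their Fourier transforms are therefore bounded in $L^2$, with modulus at most $1-c\min(|p|^2,1)$ at frequency $p$. Fourier inversion gives $q_h^{*k}\le Ck^{-d/2}$. Now $q^{*k}=\ee^{ht}\hat w(m+h)^kq_h^{*k}$ and $\ln\hat w(m+h)\le-h\mu+Ch^2$. Choosing $h=\pm m/(2\sqrt k)$ we find
\beq
q^{*k}(x)\le Ck^{-d/2}\,\ee^{-c|t-k\mu|/\sqrt k}\;, \label{tail}
\eeq
and consequently
\beq
\sup_kq^{*k}(x)\le C(1+t)^{-d/2}\;,\qquad u(x)\le C(1+t)^{-\nu}\;. \label{sup}
\eeq

For a bounded density with finite covariance, the density of the normalized sum converges uniformly to the Gaussian one \cite[Thm.\ 19.1]{BR}. We use this for bounded $y_k$, and Eq.\ (\ref{tail}) for the other $k$. For each fixed $x$ and $l$, this gives
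\beq
\sup_k\sqrt T\,\Big|\frac{q^{*(k-l)}(T\hat t-x)}{u_T}-g_k\Big|\to0\;,\qquad
\frac{u(T\hat t-x)}{u_T}\to1\;,\qquad u_T:=\frac1\mu\Big(\frac m{2\pi T}\Big)^{\nu}, \label{llt}
\eeq
where $q^{*j}=0$ for $j\le0$. Eq.\ (\ref{tail}) also controls the tails weighted by $|y_k|^r$. This proves the second relation in (\ref{total}), and (\ref{meanshape}) with $\E$ in place of $\langle\cdot\rangle$.

With exactly $N$ points, the integrand of (\ref{mecke}) with $F=1$ acquires the factor \cite{ABP}
\[
\mathcal R=\frac{N!}{(N-j)!\,N^j}\Big(1-\frac HN\Big)^{N-j}\ee^H\;,\qquad j=k-1\;,\quad H=\mathrm{vol}(B_\gamma)\;.
\]
This is a Poisson probability divided by $\ee^{-N}N^N/N!$, so $\mathcal R\le C\sqrt N$. Fix $\delta>0$. By (\ref{tail}), the lengths with $|k-k_0|>\delta T$ contribute $O(\ee^{mT-c_\delta\sqrt T})$, even with polynomial weights.

For the other lengths, the same bound holds for the configurations with $|H-kv|>\delta k$. Indeed, the sum of $\epsilon V$ over one of the two halves of the walk must then deviate from its mean by $\delta k/2$. This has exponentially small probability, because $\int q\,\ee^{\epsilon V}=a<\infty$, while the displacement of the other half has density at most $1$.

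On the remaining configurations $j,H=O(T)=O(\sqrt N)$, and expanding the logarithm gives
\[
\ln\mathcal R=-\frac{(j-H)^2}{2N}+o(1)\;,\qquad j-H=\frac{\lambda N^{1/d}}d+O(\delta T)\;.
\]
Thus $\mathcal R=\kappa+O(\delta)+o(1)$ uniformly on them. Letting $\delta\to0$ completes the proof.

\section{Length Distributions of a Single Causal Set}

In this section we compare one sprinkling with the mean. The result is the following.

\begin{theorem}\label{main}
Sprinkle $N$ points in $A_0$, count either chains or paths, and let $N\to\infty$.

\noindent(a) If $d\ge4$, then $Z/\langle Z\rangle$ converges in law to $WW'$, where $W$ and $W'$ are independent copies of a nonconstant, almost surely positive random variable with mean $1$ and finite variance. Moreover,
\beq
\sum_k(1+y_k^2)\,\Big|\frac{z_k}Z-g_k\Big|\to0\quad\text{in probability}, \label{shape}
\eeq
and for every sequence of lengths $k=k_0+O(\sqrt{k_0})$,
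\beq
\frac{z_k}{\langle z_k\rangle}-\frac Z{\langle Z\rangle}\to0\quad\text{in probability}. \label{local}
\eeq

\noindent(b) If $d=2$ or $3$, then $Z/\langle Z\rangle\to0$ in probability.
\end{theorem}

We prove (a) for the Poisson process in Sections 3.1--3.3 and pass to fixed $N$ in Section 3.4. Part (b) is proved in Section 3.5.

\subsection{Adding a Point}

Add a point $x\in A_0$ to the sprinkling, and denote by $D_x$ the resulting change in a count. The number of $k$-chains or $k$-paths through $x$ is
\[
b_k(x)=\sum_jz_j(0,x)\,z_{k-j}(x,T\hat t)\;,
\]
and these are the only new ones. No chain is lost. A path is lost only if $x$ falls in one of its empty intervals, and inserting $x$ then turns it into a path through $x$. Distinct lost paths give distinct new paths. Therefore
\beq
-b_{k+1}(x)\le D_xz_k\le b_k(x)\;,\qquad 0\le D_xZ\le Z(0,x)\,Z(x,T\hat t)\;. \label{add}
\eeq
In particular, adding points never decreases the total number of paths. The corresponding fact for graphs is familiar from the enumeration of maximal independent sets \cite{TIAS}.

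We now take $F=Z(0,x)$ in (\ref{mecke}), a size-biasing step of the kind used for polymers in Ref.\ \cite{Birkner}. By monotonicity, the count in $(\omega\setminus B_\gamma)\cup\gamma$ is at most the count in $\omega\cup\gamma$. This removes the interaction between empty intervals.

Classify the chains or paths of $\omega\cup\gamma$ by the subset $s_1\prec\dots\prec s_{r-1}$ of $\gamma$ that they visit, and put $s_0=0$, $s_r=x$. Between $s_{i-1}$ and $s_i$ each of them is a chain or path of $\omega$. The sets $A(s_{i-1},s_i)$ are disjoint, so the mean number in the class is at most $\prod_iG(s_i-s_{i-1})$. Summing over $k$ and integrating over the other points of $\gamma$ produces the same product a second time. Hence
\beq
M(x):=\ee^{-2mt}\,\E Z(0,x)^2\le\sum_{r\ge1}(u^2)^{*r}(x)\;. \label{second}
\eeq

\subsection{The Second Moment}

To sum this series we need $\int u^2<1$. We will prove that, for both chains and paths,
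\beq
\eta:=\int u^2\,\dd x<\frac78\qquad\text{for all }d\ge4\;. \label{eta}
\eeq

The first step is a pointwise bound on $G$. Let $f_1,f_2\ge0$ be functions of proper time supported in $\K$. In their convolution at $\tau\hat t$, change variables from $t$ and $\varrho=|\mathbf x|$ to $\tau_1^2=t^2-\varrho^2$ and $\tau_2^2=(\tau-t)^2-\varrho^2$. The Jacobian is $4\varrho\tau$, and we get the usual two-body phase space formula
\[
(f_1*f_2)(\tau\hat t)=(d-1)\,\Omega\int_{\tau_1+\tau_2<\tau}f_1(\tau_1)f_2(\tau_2)\;\tau^{d-4}\Big(\frac\varrho\tau\Big)^{d-3}\tau_1\tau_2\,\dd\tau_1\dd\tau_2\;,
\]
\[
\Big(\frac{2\varrho}\tau\Big)^2=\Big(1-\frac{(\tau_1+\tau_2)^2}{\tau^2}\Big)\Big(1-\frac{(\tau_1-\tau_2)^2}{\tau^2}\Big)\;.
\]
For $d\ge4$ the convolution is therefore a nondecreasing function of $\tau$.

Apply this to $\Psi=(G\,1_{m\tau\le s})*w$. On the hyperboloid $m\tau=s$ we have $\Psi=G*w=G-w$. Since proper time increases along the walk,
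\[
\int_{m\tau>s}\Psi\,\ee^{-mt}\,\dd x=\sum_{k\ge1}\PP\big(m\tau(S_k)\le s<m\tau(S_{k+1})\big)\le1\;.
\]
The mass of the region $m\tau>s$ under $\ee^{-mt}\dd x$ is $aP(s)$, where
\[
P(s)=\frac1{\Gamma(d)}\int_s^\infty\ee^{-t}(t^2-s^2)^\nu\,\dd t\;.
\]
The monotonicity of $\Psi$ now gives
\beq
0\le G-w\le\frac1{a\,P(m\tau)}\;. \label{pointwise}
\eeq

Next we need two inequalities for $P$. Substituting $t=s+r$ and using Jensen's inequality,
\[
\ee^sP(s)=\E\,(1+2s/\xi_d)^\nu\ge(1+s/\nu)^\nu\;,
\]
because $\E\,\xi_d^{-1}=1/(2\nu)$. The same substitution gives
\[
p(s):=-P'(s)=\frac{2\nu s\,\ee^{-s}}{\Gamma(d)}\int_0^\infty\ee^{-r}\big(r(r+2s)\big)^{\nu-1}\dd r\;,
\]
so that $p(2s)\le2^\nu\ee^{-s}p(s)$.

In the variable $s=m\tau$, the measure $\ee^{-2mt}\dd x$ becomes $4^{-\nu}a\,p(2s)\,\dd s$. Using (\ref{pointwise}) and integrating by parts,
\begin{align}
\int(u-q)^2\dd x&\le\frac{2^{-\nu}}a\int_0^\infty\frac{\ee^{-s}p(s)}{P(s)^2}\,\dd s
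=\frac{2^{-\nu}}a\Big(\int_0^\infty\frac{\dd s}{\ee^sP(s)}-1\Big)\notag\\
&\le\frac{2^{-\nu}}{a(\nu-1)}\le\frac1{a\sqrt2}\;, \label{part1}
\end{align}
where the last step uses $\nu\ge3/2$.

The rest of $\eta$ is $\int q\,(2u-q)$. Put $\beta=\hat w(2m)=2^{-d}a\,L(2^{-d}\epsilon a)$. Since $q\le\ee^{-mt}$ and $\int q^{*k}\ee^{-mt}=\beta^k$,
\beq
\int q\,(2u-q)\,\dd x\le\frac{2\beta}{1-\beta}-\beta=\frac{\beta(1+\beta)}{1-\beta}\;. \label{part2}
\eeq
The density of $\xi_1\xi_{d/2}$ is a mixture of exponential densities, so it is decreasing. Rescaling its argument by $4$ gives $L(2^{-d}a)\le4L(a)$. Together with $L\le1$ and (\ref{adef}), this shows that $\beta\le\min(a,4)/16$.

If $a\le2$, then $\eta\le1/\sqrt2+9/56<7/8$. If $a>2$, then $\eta\le1/(2\sqrt2)+5/12<7/8$. This proves (\ref{eta}).

In an $r$-fold convolution at time $t$, one of the steps lasts at least $t/r$. By (\ref{sup}), the $r$th term of (\ref{second}) is thus at most $Cr^d\eta^{r-1}(1+t)^{-2\nu}$. We conclude that
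\beq
\int M\,\dd x\le7\;,\qquad M(x)\le C(1+t)^{-2\nu}\;. \label{Mbound}
\eeq
Below, $Z$, $z_k$ and $G$ without arguments refer to $A_0$. By (\ref{llt}) and (\ref{Mbound}), $Z/G$ is bounded in $L^2$ as $T\to\infty$.

\subsection{Factorization}

We now show that only the two ends of $A_0$ contribute to the fluctuations. Fix $R$ and let $T>2R$. Let $\F_R$ be generated by the points in the two caps $t<R$ and $t>T-R$ of $A_0$, and let $J,J'$ be the numbers of those points. After the reflection $x\mapsto T\hat t-x$, the upper cap is an independent copy of the lower one, whatever the value of $T$.

For $x\in\K$ with $t\ge R$, consider the number of $i$-chains or $i$-paths from $0$ to $x$ whose intermediate points all lie in the lower cap. Let $h_i(x)$ be $\ee^{-mt}$ times its conditional mean given that cap. Then $\sum_ih_i(x)\le2^J\ee^{-mt}$, and we can define
\[
W_R=\sum_i\int h_i(x)\,\dd x\;.
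\]
Define $h_j'$ and $W_R'$ in the same way from the reflected upper cap.

Split a chain or path at its first point $x$ and its last point $T\hat t-x'$ between the caps. The three pieces lie in disjoint Alexandrov sets, so the Mecke formula gives
\beq
\ee^{-mT}\,\E[z_k|\F_R]=\sum_{i,j}\iint h_i(x)\,h_j'(x')\,q^{*(k-i-j)}(T\hat t-x-x')\,\dd x\,\dd x'+e_k\;. \label{cond}
\eeq
The term $e_k\ge0$ accounts for those with at most one point between the caps, and $\sum_ke_k\le2^{J+J'}(1+N)\,\ee^{-mT}$.

By (\ref{sup}), the convolution power in (\ref{cond}) is at most $C(1+T)^{-d/2}(1+t)^{d/2}(1+t')^{d/2}$. Its sum over $k$ obeys the same bound with $\nu$ in place of $d/2$. Since $2^{J+J'}$ is square integrable, (\ref{llt}) and dominated convergence give, as $T\to\infty$,
\beq
\Big\|\frac{\E[Z|\F_R]}G-W_RW_R'\Big\|_2\to0\;,\qquad
\sup_k\sqrt T\,\Big\|\frac{\E[z_k|\F_R]}G-W_RW_R'\,g_k\Big\|_2\to0\;. \label{ends}
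\eeq

Taking means shows that $\E W_R=1$. Conditioning on the lower cap alone shows that $W_R$ is the $L^2$ limit of $\E[Z\,|\,\omega\cap\{t<R\}]/G$. Thus $W_R$ is a martingale in $R$, bounded in $L^2$, and it converges in $L^2$ to a variable $W$ of mean $1$. If the lower cap is empty and $R$ is large, then $W_R\le\int_{\K\cap\{t\ge R\}}\ee^{-mt}\dd x<1$. Hence $W$ is not constant.

To see that $W>0$, let $W^{(j)}$ be the same variable with the origin moved to $j\hat t$, $j=1,2,\dots$. Monotonicity gives $Z(0,T\hat t)\ge Z(j\hat t,T\hat t)$, and passing to the limit gives $W\ge\ee^{-mj}W^{(j)}$. The Poisson process is ergodic under translation by $\hat t$, and $\PP(W>0)>0$. Almost surely, then, some $W^{(j)}$ is positive, and so is $W$.

It remains to bound the effect of the points between the caps. We use the Poincar\'e inequality for square integrable functions of a Poisson process, $\mathrm{Var}\,F\le\int\E(D_xF)^2\dd x$ \cite[Thm.\ 18.7]{LastPenrose}, with the caps held fixed. Put
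\[
\delta_R=\int_{t\ge R}M\,\dd x\;,\qquad M_*(x)=\ee^{-2mt}\sup_k\E z_k(0,x)^2\;,\qquad Q(T)=\sup_{\tau(x)\le T}(1+t)^dM_*(x)\;.
\]
By (\ref{Mbound}), $\delta_R\to0$ as $R\to\infty$. A set of $n$ points contains at most $2^n$ chains, so $\E z_k(0,x)^2\le\ee^{3V(x)}$ and $Q(T)$ is finite.

The two factors in each term of $b_k(x)$ depend on disjoint regions. Conditioning on one region and applying Minkowski's inequality to the other,
\[
\ee^{-2mT}\,\E b_k(x)^2\le\min\big\{M(x)M_*(T\hat t-x),\;M_*(x)M(T\hat t-x)\big\}\;.
\]
We use the first bound for $t\le T/2$ and the second for $t>T/2$. Eq.\ (\ref{add}) then gives the first of the following estimates, and the second follows in the same way from (\ref{Mbound}):
\begin{align}
\ee^{-2mT}\,\E\big(z_k-\E[z_k|\F_R]\big)^2&\le C\,\delta_R\,Q(T)\,(1+T)^{-d}\;, \label{bulk1}\\
\ee^{-2mT}\,\E\big(Z-\E[Z|\F_R]\big)^2&\le C\,\delta_R\,(1+T)^{-2\nu}\;. \label{bulk2}
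\end{align}
Here $C$ does not depend on $R$.

The first estimate also shows that $Q$ is bounded. Combining it with the bound following (\ref{cond}), we have $(1+T)^dM_*(T\hat t)\le C_R+C\delta_RQ(T)$, and enlarging $C_R$ covers $T\le2R$. By Lorentz invariance,
\[
(1+t)^dM_*(x)=(1+t)^d\,\ee^{-2m(t-\tau)}M_*(\tau\hat t)\le C(1+\tau)^dM_*(\tau\hat t)\;.
\]
Since $Q$ is nondecreasing, it follows that $Q(T)\le C_R+C\delta_RQ(T)$. Choosing one $R$ with $C\delta_R\le1/2$ gives $\sup_TQ(T)<\infty$.

Recall that $G\sim\ee^{mT}u_T$, with $u_T$ proportional to $T^{-\nu}$, and that $d=2\nu+1$. In (\ref{ends})--(\ref{bulk2}) we let first $T$ and then $R$ tend to infinity, and obtain
\beq
\frac ZG\to WW'\ \text{ in law}\;,\qquad\sup_k\frac{\sqrt T}G\,\|z_k-Zg_k\|_2\to0\;. \label{pois1}
\eeq
It follows that
\beq
\frac1G\,\E\sum_k(1+y_k^2)\,|z_k-Zg_k|\to0\;. \label{pois2}
\eeq
Indeed, (\ref{pois1}) controls the $O(\sqrt T)$ terms in any bounded range of $y_k$. For the others we use $\E|z_k-Zg_k|\le\E z_k+Gg_k$ and (\ref{tail}).

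\subsection{A Fixed Number of Points}

Take an infinite sequence of independent uniform points in $A_0$, and let $z_k^{(n)}$ be the count for the first $n$ of them. The Poisson count is $z_k^{(\mathcal N)}$, where $\mathcal N$ is an independent Poisson variable of mean $N$. By exchangeability, the mean number of $k$-chains or $k$-paths through the $n$th point is $(k-1)\langle z_k^{(n)}\rangle/n$. Eq.\ (\ref{add}) therefore gives
\[
\big\langle|z_k^{(n)}-z_k^{(n-1)}|\big\rangle\le\frac kn\,\big(\langle z_k^{(n)}\rangle+\langle z_{k+1}^{(n)}\rangle\big)\;.
\]

Let $\Delta_k$ be the sum of $|z_k^{(n)}-z_k^{(n-1)}|$ over $|n-N|\le N^{2/3}$. With probability tending to one $\mathcal N$ lies in this range, and then $|z_k^{(\mathcal N)}-z_k^{(N)}|\le\Delta_k$ for all $k$. For $d\ge4$ we have $n^{1/d}-N^{1/d}\to0$ uniformly in the range. Theorem \ref{mean}, applied with $n$ points, now shows that
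\[
\sum_k(1+y_k^2)\langle\Delta_k\rangle\le CN^{-1/3}\,T\,G=o(G)\;,
\]
and that $\langle\Delta_k\rangle=o(G/\sqrt T)$ for bounded $y_k$.

Thus $Z/G\to WW'$ in law at fixed $N$ as well. Likewise $G^{-1}\sum_k(1+y_k^2)|z_k-Zg_k|$ tends to zero in probability, as does $\sqrt T\,(z_k-Zg_k)/G$ for bounded $y_k$. Since $WW'>0$, the first of these limits gives (\ref{shape}). Since $\langle Z\rangle\sim G$ and $\langle z_k\rangle\sim Gg_k$, the second gives (\ref{local}). This proves part (a).

\subsection{Two and Three Dimensions}

Let $\tilde\PP_T$ be the Poisson law weighted by $Z/G$. For any event $\mathcal A$,
\beq
\E\min(Z/G,1)\le\PP(\mathcal A)+\tilde\PP_T(\mathcal A^c)\;. \label{test}
\eeq
We will find an event for which both terms are small.

By (\ref{mecke}), $\tilde\PP_T$ is the law of $(\omega\setminus B_\gamma)\cup\gamma$, where $\gamma$ is an independent random chain. Its first $l$ points have density
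\[
\prod_{i=1}^lq(x_i-x_{i-1})\;\frac{u(T\hat t-x_l)}{u(T\hat t)}\;.
\]
By (\ref{llt}) and Scheff\'e's lemma, they converge in total variation to $S_1,\dots,S_l$. The walk almost surely leaves any bounded time range. In such a range, $\tilde\PP_T$ therefore converges in total variation to the law $\tilde\PP$ obtained by taking $\gamma=\{S_1,S_2,\dots\}$.

Let $f(x)=1/t$ if $x\in\K$, $2\le t\le\ell$ and $|\mathbf x|^2\le t\sqrt{\ln t}$, and let $f=0$ otherwise. Let $X_\ell$ be the sum of $f$ over the points, minus $\int f$. For $d\le3$, its variance under $\PP$ is $\int f^2=O((\ln\ell)^{3/2})$. Hence $X_\ell/\ln\ell\to0$ in probability under $\PP$.

Under $\tilde\PP$, the centered contribution of $\omega\setminus B_\gamma$ obeys the same variance bound. The rest of $X_\ell$ is $\sum_kf(S_k)-\int_{B_\gamma}f$. The strong law and the law of the iterated logarithm give $\sum_kf(S_k)\sim\mu^{-1}\ln\ell$ almost surely. The strong law and summation by parts give
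\[
\int_{B_\gamma}f\le\sum_{k:\ t(S_{k-1})\le\ell}\frac{\epsilon V(S_k-S_{k-1})}{\max(2,t(S_{k-1}))}=\Big(\frac v\mu+o(1)\Big)\ln\ell\;.
\]

Since $(1-v)/\mu=m/d$, the event $\mathcal A=\{X_\ell>(m/2d)\ln\ell\}$ satisfies $\PP(\mathcal A)\to0$ and $\tilde\PP(\mathcal A)\to1$. Letting $T\to\infty$ and then $\ell\to\infty$ in (\ref{test}), we get $Z/G\to0$ in probability. Finally, in the coupling of Section 3.4, monotonicity gives
\[
\PP(Z^{(N)}>\delta G)\,\PP(\mathcal N\ge N)\le\PP(Z^{(\mathcal N)}>\delta G)\to0
\]
for every $\delta>0$. As $\PP(\mathcal N\ge N)\to1/2$ and $\langle Z\rangle\sim\kappa G$, part (b) follows.

\section{Example: Manifoldlikeness}

A useful criterion of manifoldlikeness must accept almost all sprinklings. Theorem \ref{main} tells us which of the comparisons proposed in Ref.\ \cite{ABP} have this property.

\subsection{Paths}

Fix $d\ge4$ and $0<\delta<1$, and accept a causal set if $\sum_k|n_k/Z-g_k|<\delta$. By (\ref{shape}), a sprinkling passes with probability tending to one, and the test has no fitted constants. Since $\max_kg_k\to0$, it rejects all large causal sets in which the number of distinct path lengths stays bounded. These include the Kleitman--Rothschild orders \cite{KR} with extremal elements added, and all products of totally ordered sets.

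The height of the distribution should be left out of the test. For $d\ge4$ its relative fluctuations do not disappear as $N\to\infty$, while those of the position and width do, which accounts in these dimensions for the behavior described in Ref.\ \cite{ABP}. For $d=2$ or $3$, requiring $Z$ to be within a fixed factor of its mean would reject almost every large sprinkling.

\subsection{Chains}

Sprinklings with $d\ge4$ pass the corresponding test for chains as well. In this case the decomposition of Section 3.1 is exact, and it gives all second moments at finite $N$. Ref.\ \cite{ABP} obtained the variance for $k=3$ and left the general case open; for $d=2$ see Ref.\ \cite{Pinsky1}.

Put $\chi_k=1/\E Y^{k-1}$. For $\epsilon=0$, scaling and (\ref{laplace}) give $w^{*k}=\chi_kV^{k-1}$. Hence the pointwise product $w^{*k}\,w^{*l}$ equals $(\chi_k\chi_l/\chi_{k+l-1})\,w^{*(k+l-1)}$. A $k$-chain and an $l$-chain with $r-1$ common intermediate points use $k+l-r-1$ sprinkled points in all. Convolving the $r$ segments between common points, we find
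\beq
\langle c_kc_l\rangle=\sum_{r=1}^{\min(k,l)}\langle c_{k+l-r}\rangle
\sum_{\substack{k_1+\dots+k_r=k\\ l_1+\dots+l_r=l}}\ \prod_{i=1}^r\frac{\chi_{k_i}\chi_{l_i}}{\chi_{k_i+l_i-1}}\;,
\eeq
where $k_i,l_i\ge1$ and $\langle c_k\rangle=\chi_k\,N(N-1)\cdots(N-k+2)$.

\section{Example: Dimension Estimation}

Let $\bar k$ and $\sigma^2$ be the mean and variance of the distribution $z_k/Z$ in one causal set. For $d\ge4$, Eq.\ (\ref{shape}) implies that, in probability,
\beq
\frac{\bar k-\alpha_dN^{1/d}}{N^{1/(2d)}}\to0\;,\qquad\frac{\sigma^2}{\bar k}\to\theta\;. \label{kbar}
\eeq
The average length therefore measures proper time with an exactly known coefficient. For the longest chain \cite{BG}, we know of no exact value of the coefficient when $d>2$.

\subsection{Chain Width Approach}

For chains, $\theta=1/d$ and $\lambda=d\,\alpha_d$. Theorems \ref{mean} and \ref{main} then show that, for $d\ge4$,
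\beq
\frac{\bar k}{\sigma^2}\to d\;,\qquad\frac{\ln Z}{\bar k}\to d
\eeq
in probability. Neither estimator involves $N$ or any calibration constant.

\subsection{Average Path Length Approach}

For paths, $\alpha_d$ is given by (\ref{adef}) and (\ref{alpha}). As $d\to\infty$ we have $\E Y^{2/d}=(d/2)(2/d!)^{2/d}\to0$, so $Y\to0$ in probability. It follows that $a\to1$ and $v\to0$, and Stirling's formula gives
\beq
\lim_{d\to\infty}\alpha_d=2/\ee\;.
\eeq
The limit of $\bar k/N^{1/d}$ thus cannot be $1.15$ in all dimensions.

The decimals below come from summing convergent series by hand, and no proof depends on them. For $d=2$, Eq.\ (\ref{adef}) reads $\ee^sE_1(s)=1$, where $s=1/a$ and $E_1$ is the exponential integral. Then $v=s\approx0.4348$, and the mean distribution has $\alpha_2=\sqrt s/(1-s)\approx1.167$.

For $d=4$, the density of $\xi_1\xi_2$ is $2\sqrt x\,K_1(2\sqrt x)$. Integrating its series term by term, with $B=\sqrt{12/a}$ and $\psi$ the digamma function,
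\[
L(a)=\frac{\sqrt\pi}2B+\sum_{j\ge0}\frac{B^{j+2}\,\Gamma(1+j/2)}{2\,j!\,(j+1)!}\Big(\ln B+\tfrac12\psi(1+\tfrac j2)-\psi(j+1)-\psi(j+2)\Big)\;.
\]
This gives $a\approx1.415$, $v\approx0.172$, $\theta\approx0.22$, $\lambda\approx3.41$ and $\alpha_4\approx1.03$.

To compare with the value found in Ref.\ \cite{ABP}, we calculate the next term for the Poisson mean distribution. After the first Edgeworth correction, the error in the density of the normalized sum at $y$ is $o(k^{-1/2})/(1+|y|^3)$, uniformly \cite[Thm.\ 19.2]{BR}. By symmetry, the only third cumulants of $q$ that can be nonzero are that of $t$ and those of $(t,x^i,x^i)$. The latter equal $\theta\mu^2/m+\mu/m^2$. Expanding in $j=k-k_0$ and using (\ref{tail}) for the tails,
\[
\frac{q^{*k}(T\hat t)}{u_T}=g_k\Big[1-\frac{d\,j}{2k_0}+\frac{j^3}{2\theta k_0^2}+\nu\Big(1+\frac1{\theta m\mu}\Big)\frac j{k_0}+\mathrm{const}\,\frac{y_k^3-3y_k}{\sqrt{k_0}}\Big]+r_k\;,
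\]
where $\sum_k(1+|j|)|r_k|\to0$. The last term in the bracket does not contribute to the first moment, and the others give
\beq
\frac{\sum_kk\,\E z_k}{\E Z}=\alpha_dN^{1/d}+\theta+\frac{d-1}{2d(1-v)}+o(1)\;. \label{offset}
\eeq
For paths in four dimensions the constant term is about $0.67$. Dropping the $o(1)$, the apparent coefficient $\alpha_4+0.67\,N^{-1/4}$ is $1.15$ at $N=1000$ and $1.14$ at $N=1500$, sizes in the range used in Ref.\ \cite{ABP}. This agreement is only indicative, since (\ref{offset}) is an asymptotic statement about the mean distribution.

\section{Conclusions}

We have found the limiting form of the mean chain and path length distributions in every dimension, and determined when they describe an individual causal set. For $d\ge4$ they do, apart from one random factor produced near the two tips of the Alexandrov set. For $d=2$ and $3$ the mean counts are dominated by rare sprinklings. Four is thus the lowest dimension in which the formulas of Ref.\ \cite{ABP} give the right order of magnitude for a typical large causal set.

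Some questions remain. For $d=2$ and $3$ we have not determined the normalized distribution of a single sprinkling, and its center need not be at $\alpha_dN^{1/d}$. We have given no rates of convergence, and have not shown that a causal set passing the test of Section 4 must be manifoldlike. The extension to curved spacetime is also open, since the proof of (\ref{eta}) uses exact Lorentz invariance.

\begin{thebibliography}{99}
\bibitem{BLMS} L. Bombelli, J. Lee, D. Meyer and R.D. Sorkin, ``Space-time as a causal set,'' Phys. Rev. Lett. {\bf 59} (1987) 521.
\bibitem{ABP} M. Aghili, L. Bombelli and B.B. Pilgrim, ``Discrete spacetime: a web of chains,'' arXiv:1807.08701.
\bibitem{Meyer} D.A. Meyer, \emph{The Dimension of Causal Sets}, PhD thesis, MIT (1988).
\bibitem{paths} M. Aghili, L. Bombelli and B.B. Pilgrim, ``Path length distribution in two-dimensional causal sets,'' arXiv:1805.07312.
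\bibitem{Johnston} S. Johnston, ``Particle propagators on discrete spacetime,'' arXiv:0806.3083.
\bibitem{Shuman} S. Shuman, ``Path sums for propagators in causal sets,'' arXiv:2307.08864.
\bibitem{HK} H. Hinrichsen and A. Kastrati, ``Link-based causal set propagators in $1+1$ dimensions,'' arXiv:2604.24812.
\bibitem{MYZ} H. Moradi, Y.K. Yazdi and M. Zilh\~ao, ``Fluctuations and correlations in causal set theory,'' arXiv:2407.03395.
\bibitem{LP} V. Lifschitz and B. Pittel, ``The number of increasing subsequences of the random permutation,'' J. Combin. Theory A {\bf 31} (1981) 1.
\bibitem{Pinsky1} R.G. Pinsky, ``Law of large numbers for increasing subsequences of random permutations,'' arXiv:math/0407353.
\bibitem{HS} S. Hossein and S. Starr, ``About the moments of the generalized Ulam problem,'' arXiv:2404.05860.
\bibitem{Pinsky2} R.G. Pinsky, ``When the law of large numbers fails for increasing subsequences of random permutations,'' arXiv:math/0604067.
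\bibitem{IB} N. Ibrahim and L. Bombelli, ``The Weyl tensor for gravitational-wave causal sets: thickness of geodesic analogs and geodesic deviation,'' arXiv:2611.09056.
\bibitem{IS} J.Z. Imbrie and T. Spencer, ``Diffusion of directed polymers in a random environment,'' J. Stat. Phys. {\bf 52} (1988) 609.
\bibitem{Bolthausen} E. Bolthausen, ``A note on the diffusion of directed polymers in a random environment,'' Commun. Math. Phys. {\bf 123} (1989) 529.
\bibitem{IV} D. Ioffe and Y. Velenik, ``Crossing random walks and stretched polymers at weak disorder,'' arXiv:1002.4289.
\bibitem{Sinai} Ya.G. Sinai, ``A remark concerning random walks with random potentials,'' Fund. Math. {\bf 147} (1995) 173.
\bibitem{CH} P. Carmona and Y. Hu, ``On the partition function of a directed polymer in a Gaussian random environment,'' Probab. Theory Relat. Fields {\bf 124} (2002) 431.
\bibitem{CSY} F. Comets, T. Shiga and N. Yoshida, ``Directed polymers in a random environment: path localization and strong disorder,'' Bernoulli {\bf 9} (2003) 705.
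\bibitem{Lacoin} H. Lacoin, ``New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$,'' arXiv:0901.0699.
\bibitem{LastPenrose} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press (2017).
\bibitem{BR} R.N. Bhattacharya and R. Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}, Wiley (1976).
\bibitem{TIAS} S. Tsukiyama, M. Ide, H. Ariyoshi and I. Shirakawa, ``A new algorithm for generating all the maximal independent sets,'' SIAM J. Comput. {\bf 6} (1977) 505.
\bibitem{Birkner} M. Birkner, ``A condition for weak disorder for directed polymers in random environment,'' Electron. Commun. Probab. {\bf 9} (2004) 22.
\bibitem{KR} D.J. Kleitman and B.L. Rothschild, ``Asymptotic enumeration of partial orders on a finite set,'' Trans. Amer. Math. Soc. {\bf 205} (1975) 205.
\bibitem{BG} G. Brightwell and R. Gregory, ``Structure of random discrete spacetime,'' Phys. Rev. Lett. {\bf 66} (1991) 260.
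\end{thebibliography}
\end{document}
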